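# Exact feasibility and polynomial convergence rates for sparse random linear programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gamarnik proved that the normalized value of a sparse random linear program with soft constraints converges. He deduced a threshold $c^*$ for approximate feasibility and conjectured that it is also the threshold for exact feasibility. We strengthen his limit theorem to a polynomial rate and settle the conjecture. The conjecture holds, with a polynomially small window around $c^*$, whenever an explicit quantity $s_0$ is nonzero. This covers all constraint families outside a closed null set. In general the conjecture is false: we give eight inequalities, satisfying his Conditions A and B, for which exact feasibility has no sharp threshold.

## 1. Introduction

### 1.1 The model

Fix $K\ge2$ and a probability measure $\mu$ on $\mathbb R^K\times\mathbb R$ with compact support $\mathcal L$. A random constraint $e$ has a *label* $(a,b)\sim\mu$ and independent uniform indices $i_1,\dots,i_K\in[n]$. It is the inequality
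$$g_e(x):=\sum_{k=1}^K a_kx_{i_k}-b\le0,\qquad x\in[0,1]^n.$$
Let $G_m$ consist of the first $m$ terms of an i.i.d. sequence of constraints, with functions $g_1,\dots,g_m$. Nonintegral $m$ is rounded down. Let $h_1,\dots,h_n$ be bounded i.i.d. costs, independent of the constraints. After rescaling, assume
$$\|a\|_1\le1,\qquad |b|\le1,\qquad |h_i|\le1.$$
With all minima taken over $[0,1]^n$, define
$$\mathrm{OPT}_n(c,w)=\min_x\Big[h\cdot x+w\sum_{j\le cn}g_j(x)_+\Big],$$
$$F_m(s)=\min_x\sum_{j\le m}(g_j(x)-s)_+,\qquad V_m=V(G_m)=\min_x\max_{j\le m}g_j(x).$$
The value $w=\infty$ means that the constraints are imposed exactly. The system $G_m$ is feasible if and only if $V_m\le0$.

Up to an affine change of variables, Gamarnik's $\mathcal{GLP}(n,c)$ is $\mathrm{OPT}_n(c,w)$ with constant costs and labels $(a_r,b_r+W)$. His $\mathcal{LP}(n,c)$ is $F_{cn}(0)$.

"Whp" means with probability tending to one. For $m=O(n)$, requiring distinct indices in each constraint amounts to conditioning on an event of probability bounded below. All whp statements therefore hold in that model too.

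### 1.2 Previous results

Gamarnik [1, Theorem 1] proved that $\mathcal{GLP}(n,c)/n$ converges in probability, without a rate. His Theorem 2 gives a constant $c^*$ such that $F_{cn}(0)$ is $o(n)$ for $c<c^*$ and of order $n$ for $c>c^*$. His Conditions A and B are sufficient for $c^*>0$ and $c^*<\infty$, respectively. His Conjecture 4 asserts that $G_{cn}$ is whp feasible for $c<c^*$ and whp infeasible for $c>c^*$.

Exact thresholds, or convergence of the min–max value, have since been proved for particular allocation problems. These include hypergraph orientability [2, 3], densest subgraphs [4] and hypergraph load balancing [5].

For Boolean $k$-SAT, a limiting threshold was established for large $k$ by Ding, Sly and Sun [6]. In 2026 it was established for all $k$ by Carenini [7] and then by OpenAI [8]. The 2026 results rest on interpolation inequalities for the $k$-SAT clause distribution, as in [9]; see [10]. They do not cover arbitrary linear constraints.

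For general $\mu$, I know of no earlier polynomial rate and no earlier resolution of Gamarnik's conjecture.

### 1.3 New results

**Theorem 1 (polynomial rate).** For $c\le c_1$ and $0\le w<\infty$ there is a number $\varphi(c,w)$ such that
$$\left|\frac{\mathrm{OPT}_n(c,w)}n-\varphi(c,w)\right|\le C(1+w)\,n^{-1/9}$$
with probability at least $1-2\exp(-n^{7/9})$. The constant $C$ depends only on $K$ and $c_1$.

Applied to shifted labels, this gives the limit $f(c,s)=\lim F_{cn}(s)/n$, with the same rate uniformly in $|s|\le2$. Put
$$c^*=\sup\{c:f(c,0)=0\},\qquad v(c)=\min\{s:f(c,s)=0\}\quad(c>0).$$
The function $f$ is nondecreasing in $c$, and is continuous and nonincreasing in $s$. Hence $v$ is nondecreasing, $v(c)\le0$ for $c<c^*$, and $v(c)>0$ for $c>c^*$.

For a nonempty closed interval $J\subseteq[0,1]$, set
$$D_J(a,b)=\sum_k\min_{t\in J}a_kt+|J|\,\|a\|_\infty-b.$$
This is the value of a constraint when an adversary sets one variable in $J$ and we set the others optimally in $J$. Define
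$$s_0=\min_J\max_{(a,b)\in\mathcal L}D_J(a,b),\qquad s_1=\min_{t\in[0,1]}\max_{(a,b)\in\mathcal L}\Big(t\sum_ka_k-b\Big).$$
Then $s_0\le s_1$. Each label takes a value at most $s_0$ somewhere on $[0,1]^K$, so
$$g_e(x)\le s_0+\|a\|_1\qquad\text{for all }x.\tag{1}$$
Condition A says that $D_{[0,1]}\le0$ on $\mathcal L$. Condition B says that on each cell of some grid in $[0,1]^K$, some label is violated by a fixed positive amount. It implies $s_1>0$.

**Theorem 2 (exact feasibility).**

**(a)** For every $\mu$ and $c>0$, $V_{cn}\to v(c)$ in probability.

**(b)** We have $c^*>0$ if and only if $s_0\le0$, and $c^*<\infty$ if and only if $s_1>0$. If $s_0>0$, then $G_{cn}$ is whp infeasible for every $c>0$. If $s_1\le0$, it is always feasible.

**(c)** Suppose $s_0<0<s_1$. There is $\alpha>0$ such that, whp, $G_m$ is feasible for all $m\le c^*n-n^{1-\alpha}$ and infeasible for all $m\ge c^*n+n^{1-\alpha}$. There is also $\kappa>0$ such that $v(c)\le-\kappa(c^*-c)$ for $0<c<c^*$.

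**(d)** Suppose $s_0<0<s_1$ and $0<c<c^*$. Then $\varphi(c,\infty)=\lim_{w\to\infty}\varphi(c,w)$ is finite, and for some $\beta>0$, whp,
$$|\mathrm{OPT}_n(c,\infty)/n-\varphi(c,\infty)|\le n^{-\beta}.$$

Thus Gamarnik's conjecture holds whenever $s_0\ne0$. The quantity $s_0$ is continuous in the coefficients, and adding $t$ to every right-hand side decreases it by $t$. The exceptional finite families therefore form a closed Lebesgue-null set. His worked example, with right-hand side $-7/4$, has $s_0<0<s_1$.

The exception cannot be removed.

**Theorem 3 (counterexample).** Let $\mu$ be uniform on the eight inequalities
$$\ell_1+\ell_2+\tfrac1{80}\ell_3\le1,\qquad \ell_k\in\{y_k,1-y_k\}.$$
Conditions A and B hold, and $c^*\ge2/3$. Nevertheless, for every $c\in(1/2,2/3)$,
$$0<\liminf_n\mathbb P(G_{cn}\text{ is feasible})\le\limsup_n\mathbb P(G_{cn}\text{ is feasible})<1.$$
This holds whether indices are sampled with or without replacement.

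**Ideas from earlier work.** Section 2 uses the Bethe formula [11] and cavity increments in the spirit of Aizenman, Sims and Starr [12]. Its random perturbation plays the role of the pinning in [13]. Sparsity of small sets is used as in [2–5]. The swapping argument in Section 5 is inspired by Friedgut [14]. Counting implication paths, as in Section 6, goes back to work on random 2-SAT [15].

Throughout, $C$ denotes a constant that may change from line to line.

## 2. Proof of Theorem 1

Dividing the objective by $1+w$ and absorbing factors into $h$ and $\mu$, we may take $w=1$. Constants in this section depend only on $K$ and $c_1$. Fix $n\ge4$ and put $\lambda=n^{-1/9}$.

### 2.1 A Poisson model

Take $N\sim\mathrm{Poisson}(\nu)$ variables, with i.i.d. costs. Given $N$, take two independent Poisson processes:

- constraints on $[N]^K\times\mathcal L$, with intensity $\rho\,(\text{counting}\otimes\mu)$;
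- fields $\Xi$ on $[N]\times[-1,1]$, with intensity $\lambda\,(\text{counting}\otimes\text{Lebesgue})$.

Set
$$u_i(t)=h_it+\frac\lambda2t^2+\sum_{(i,\xi)\in\Xi}\xi t,\qquad H(x)=\sum_iu_i(x_i)+\sum_eg_e(x)_+.$$
Let $X$ be the unique minimizer of $H$. Let $H^e$ be $H$ with the constraint $e$ deleted. Let $H^o$ be $H$ with the variable $o$ and all its constraints deleted. Write
$$\Delta_e=\min H-\min H^e,\qquad \Delta_o=\min H-\min H^o.$$
Differentiating the Poisson probabilities gives
$$\nu\,\partial_\nu\mathbb E\min H=\mathbb E\sum_o\Delta_o,\qquad \rho\,\partial_\rho\mathbb E\min H=\mathbb E\sum_e\Delta_e.$$
From now on take $\rho=c\nu^{1-K}$ and write $\Phi(\nu)=\mathbb E\min H$. Then
$$\nu\Phi'(\nu)=\mathbb E\Big[\sum_o\Delta_o-(K-1)\sum_e\Delta_e\Big].\tag{2}$$
We will prove that, for $n\le\nu\le2n$,
$$\mathbb E\Big|\sum_o\Delta_o-(K-1)\sum_e\Delta_e-\min H\Big|\le C\lambda\nu.\tag{3}$$

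### 2.2 Decoupling

For a function $Z$ on a cube, write
$$\Psi_i^Z(r)=\min(Z+rx_i)-\min Z.$$

**Lemma 4.** Fix $N\ge n/4$ and a continuous convex function $Z_0$ on $[0,1]^N$. Let
$$Z(x)=Z_0(x)+\frac\lambda2\|x\|_2^2+\sum_{(i,\xi)\in\Xi}\xi x_i.$$
Let $i_1,\dots,i_k$, with $k\le K$, be independent uniform indices, independent of $\Xi$.

(i) If $P$ is deterministic, convex and $L$-Lipschitz in the Euclidean norm, then
$$\mathbb E\sup_{|r|\le1}\big|\Psi_{i_1}^{Z+P}(r)-\Psi_{i_1}^Z(r)\big|\le CL\lambda^3.$$

(ii) For $\theta\in[0,1]^2$, let $P_\theta$ be as in (i), and let $r(\theta)\in[-1,1]^k$ be deterministic. Suppose that $\|P_\theta-P_{\theta'}\|_\infty\le L\|\theta-\theta'\|_1$ and $\|r(\theta)-r(\theta')\|_1\le\|\theta-\theta'\|_1$. Then
$$\mathbb E\sup_\theta\Big|\min\Big(Z+P_\theta+\sum_lr_l(\theta)x_{i_l}\Big)-\min(Z+P_\theta)-\sum_l\Psi^Z_{i_l}(r_l(\theta))\Big|\le C(L+1)\lambda.$$

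*Proof.* (i) Let $\delta(Z)=\arg\min(Z+P)-\arg\min Z$. Strong convexity gives $\lambda\|\delta\|_2^2\le L\|\delta\|_2$, so $\|\delta\|_2\le L/\lambda$.

The derivative of $\Psi_i^Z$ at $r$ is the $i$th coordinate of the minimizer of $Z+rx_i$. The expectation in (i) is therefore at most
$$\frac1N\sum_i\int_{-1}^1\mathbb E|\delta_i(Z+rx_i)|\,dr=\frac1{\lambda N}\,\mathbb E\sum_in_i|\delta_i(Z)|.$$
Here $n_i\sim\mathrm{Poisson}(2\lambda)$ counts the fields at $i$, and the equality is the Mecke formula for $\Xi$. Since $\mathbb En_i^2\le6\lambda$, Cauchy–Schwarz bounds the right side by
$$\sqrt6\,L\lambda^{-3/2}N^{-1/2}\le CL\lambda^3.$$

(ii) Fix $\theta$ and add the $k$ linear terms one at a time. At each step, apply (i) conditionally on the earlier indices. The expected absolute error is at most $C(L+1)\lambda^3$.

The error is $C(L+1)$-Lipschitz in $\theta$. Summing the last bound over a grid of mesh $\lambda$, which has $O(\lambda^{-2})$ points, proves (ii). ∎

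### 2.3 Proof of (3)

If $o$ lies in $d_o$ constraints, then
$$0\le\Delta_o-u_o(X_o)\le2d_o.\tag{4}$$
Also $0\le\Delta_e\le2$. So the expression in (3) is always at most a constant times the number of constraints, and the event $N\notin[\nu/2,2\nu]$ contributes $O(1)$. Condition on a value $N\in[\nu/2,2\nu]$.

For a constraint $e$ with indices $i_1,\dots,i_K$ and label $(a,b)$, put $\psi_{e,l}=\Psi_{i_l}^{H^e}$ and
$$A_{e,k}(t)=\max_{0\le y\le1}\Big[\sum_{l\ne k}\psi_{e,l}(ya_l)+y(a_kt-b)\Big]\in[0,2].$$
We evaluate $\sum_{e,k}A_{e,k}(X_{i_k})$ in two ways.

**Grouping by constraints.** For $r\in\mathbb R^K$, let
$$\psi_e(r)=\min\Big(H^e+\sum_lr_lx_{i_l}\Big)-\min H^e.$$
Let $r^k(y,y')$ have $k$th coordinate $y'a_k$ and other coordinates $ya_l$. Let $\eta_e$ be the supremum of $|\psi_e(r)-\sum_l\psi_{e,l}(r_l)|$ over these vectors, for all $k$ and all $y,y'\in[0,1]$. The Mecke formula and Lemma 4(ii), with $P_\theta=0$, give
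$$\mathbb E\sum_e\eta_e\le C\lambda\nu.$$

Since $g_+=\max_{0\le y\le1}yg$, the minimax theorem gives a saddle point $(X,y^*)$ of $H^e(x)+yg_e(x)$. Thus
$$\Delta_e=\psi_e(y^*a)-y^*b,\qquad y^*g_e(X)=g_e(X)_+.$$
Consider
$$Q_k(y)=\psi_e(r^k(y,y^*))+(y-y^*)a_kX_{i_k}-yb.$$
Using $X$ as a test point in $\psi_e$ gives
$$Q_k(y)\le H^e(X)-\min H^e+yg_e(X)\le\Delta_e.$$
Also $Q_k(y^*)=\Delta_e$, so $\max_yQ_k(y)=\Delta_e$. Replacing $\psi_e$ by $\sum_l\psi_{e,l}$ yields
$$\big|A_{e,k}(X_{i_k})+\psi_{e,k}(y^*a_k)-y^*a_kX_{i_k}-\Delta_e\big|\le\eta_e.$$
Sum over $k$, and use that $\sum_k\psi_{e,k}(y^*a_k)$ is within $\eta_e$ of $\Delta_e+y^*b$. We obtain
$$\Big|\sum_kA_{e,k}(X_{i_k})-(K-1)\Delta_e-g_e(X)_+\Big|\le(K+1)\eta_e.\tag{5}$$

**Grouping by variables.** We claim that
$$\mathbb E\sum_o\Big|\Delta_o-u_o(X_o)-\sum_{(e,k):\,i_k(e)=o}A_{e,k}(X_o)\Big|\le C\lambda\nu.\tag{6}$$
The expected sum of $d_o$ over variables occurring twice in some constraint is $O(1)$. By (4), these variables contribute $O(1)$.

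Otherwise, let $o$ occur once in each of $e_1,\dots,e_d$. Condition on the costs, the fields at $o$, and the constraints not containing $o$. Condition also on $d$, the labels of the $e_j$, and the positions of $o$ in them. Their other indices remain independent and uniform, and $H^o$ has the form required by Lemma 4.

Write $t$ for the value of $x_o$, and let $P_{j,t}=\sum_{j'\le j}g_{e_{j'}}(t,\cdot)_+$. At $t=X_o$,
$$\Delta_o=u_o(t)+\sum_{j=1}^d\big[\min(H^o+P_{j,t})-\min(H^o+P_{j-1,t})\big].$$
Fix $j$ and condition on the other $e_{j'}$. Suppose that $e_j$ has label $(a,b)$ and has $o$ in position $k$. By minimax, the $j$th bracket equals
$$\max_y\Big[\min\Big(H^o+P_{j-1,t}+\sum_{l\ne k}ya_lx_{i_l}\Big)-\min(H^o+P_{j-1,t})+y(a_kt-b)\Big].$$
Lemma 4(ii), with $\theta=(t,y)$, lets us replace this by
$$\max_y\Big[\sum_{l\ne k}\Psi_{i_l}^{H^o}(ya_l)+y(a_kt-b)\Big].$$
The supremum of the error over $t$ has expectation at most $Cd\lambda$.

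Next, minimizing $H^{e_j}$ over $x_o$ gives $H^o+P$, where
$$P(x)=\min_t\Big[u_o(t)+\sum_{j'\ne j}g_{e_{j'}}(t,x)_+\Big].$$
This function is convex, $d$-Lipschitz, and fixed by our conditioning. By Lemma 4(i), we may replace each $\Psi_{i_l}^{H^o}$ by $\Psi_{i_l}^{H^o+P}=\psi_{e_j,l}$, at expected cost $Cd\lambda^3$. The resulting expression is $A_{e_j,k}(t)$.

The total expected error at $o$ is at most $C\lambda\,\mathbb Ed^2\le C\lambda$. This proves (6).

Since $\min H=\sum_ou_o(X_o)+\sum_eg_e(X)_+$, estimates (5) and (6) imply (3).

### 2.4 Conclusion

By (2) and (3), $|(\Phi(\nu)/\nu)'|\le C\lambda/\nu$ on $[n,2n]$. Let $\Phi_0$ be the expected minimum without the quadratic terms and the fields. Since $|\Phi-\Phi_0|\le2\lambda\nu$,
$$|\Phi_0(\nu)/\nu-\Phi_0(n)/n|\le Cn^{-1/9}\qquad(n\le\nu\le2n).$$
Summing over dyadic scales shows that $\Phi_0(n)/n$ has a limit $\varphi$, and is within $Cn^{-1/9}$ of it.

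At fixed $\rho=cn^{1-K}$, adding the $N$th variable changes the expected minimum by at most $C(1+(N/n)^{K-1})$. Adding a constraint changes the minimum by at most $2$. Poisson moment bounds therefore give
$$|\Phi_0(n)-\mathbb E\,\mathrm{OPT}_n(c,1)|\le C\sqrt n.$$
Finally, resampling one cost or one constraint changes the optimum by at most $2$. The bounded differences inequality completes the proof. ∎

## 3. Repairing a small set of constraints

**Lemma 5.** Fix $c_1$ and $0<\sigma\le1/2$. There are constants $C>0$ and $\gamma,u_0\in(0,1)$, an event $\mathcal E$ holding whp, and a random variable $\Lambda\ge1$ with $\mathbb E\Lambda\le1+c_1$, such that the following holds on $\mathcal E$.

Let $m\le c_1n$, $s\ge s_0+2\sigma$, $S\subseteq[m]$ and $0<u\le u_0$. Suppose that $\Lambda|S|\le un$ and that $g_j(x)\le s$ for $j\in[m]\setminus S$. Then there is $x'\in[0,1]^n$ with
$$g_j(x')\le s-\sigma\quad(j\in S),\qquad g_j(x')\le s+Cu^\gamma\quad(j\le m),\qquad \|x'-x\|_1\le Cu^\gamma n.$$

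*Proof.* **Step 1: small sets have good solutions.** Let $\mathcal E$ be the event that every set of $q\le\eta n$ constraints of $G_{c_1n}$ involves at least $(K-1-\sigma)q$ variables. Failure requires more than $(1+\sigma)q$ of the $Kq$ indices to repeat earlier ones. Hence
$$\mathbb P(\mathcal E^c)\le\sum_{1\le q\le\eta n}\binom{\lfloor c_1n\rfloor}{q}2^{Kq}\Big(\frac{Kq}n\Big)^{(1+\sigma)q}\le\sum_{1\le q\le\eta n}\big[C(q/n)^\sigma\big]^q.$$
This is $o(1)$ if $\eta$ is a small constant.

Assume $\mathcal E$, and let $T$ be a set of at most $\eta n$ constraints. The fractional Hall theorem gives weights $p_{jk}\ge0$ on the positions of these constraints, with two properties. Each constraint has total weight $K-1-\sigma$, and the positions occupied by any one variable have total weight at most $1$.

Let $J$ attain $s_0$, and let $t_{jk}\in J$ minimize $a_{jk}t$. Define $z_i\in J$ as the convex combination that gives weight $p_{jk}$ to $t_{jk}$ for each position occupied by $i$. Put any remaining weight on an endpoint of $J$. Then
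$$a_{jk}z_{i_{jk}}\le\min_{t\in J}a_{jk}t+(1-p_{jk})|J|\,\|a_j\|_\infty.$$
Since $\sum_k(1-p_{jk})=1+\sigma$,
$$g_j(z)\le s_0+\sigma\qquad(j\in T).\tag{7}$$

**Step 2: neighborhoods of small sets are small.** Call two constraints of $G_{c_1n}$ adjacent if they share a variable. Write $B_R$ for balls in this graph.

Any two members of $B_R(j)$ are reached by a tree consisting of a stem from $j$ and two branches. There are at most $(R+1)^3$ shapes. A shape with $q\le2R$ nonroot constraints has at most $(c_1K^2)^q$ embeddings in expectation. So there is a constant $D\ge2$ with $\mathbb E|B_R(j)|^2\le D^R$ for all $R\ge1$. Set
$$\Lambda=1+\frac1n\sum_{R\ge1}(2D)^{-R}\sum_j|B_R(j)|^2.$$
Then $\mathbb E\Lambda\le1+c_1$.

Let $R$ be the largest integer with $(2D)^R\le u^{-1/2}$. If $u_0$ is small, then $R\ge1$, and Cauchy–Schwarz gives
$$|B_R(S)|\le\big(|S|\Lambda n(2D)^R\big)^{1/2}\le u^{1/4}n\le\eta n.$$
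Take $z$ from (7) with $T=B_R(S)$.

**Step 3: interpolation.** Let $r(i)$ be the least distance from $S$ of a constraint containing $i$. Put $t_i=(1-\sigma)^{r(i)}$ if $r(i)<R$, and $t_i=0$ otherwise. Define
$$x_i'=(1-t_i)x_i+t_iz_i.$$
For $j\in S$, we have $g_j(x')=g_j(z)\le s-\sigma$.

For $j\in[m]\setminus S$, let $\tau$ be the largest $t_i$ on its variables. If $\tau=0$, the constraint is unchanged. Otherwise $j\in T$. The values $r(i)$ on $j$ differ by at most one, so
$$0\le\tau-t_i\le\sigma\tau+(1-\sigma)^R.$$
Consequently,
$$g_j(x')\le(1-\tau)s+\tau(s-\sigma)+\sigma\tau+(1-\sigma)^R=s+(1-\sigma)^R.$$
At most $Ku^{1/4}n$ coordinates change, and $(1-\sigma)^R\le2u^\gamma$ for some $\gamma\in(0,1/4]$. ∎

**Corollary 6.** On $\mathcal E$, for all $m\le c_1n$ and $s\ge s_0+2\sigma$,
$$V_m\le s+C\Lambda\,(F_m(s)/n)^{\gamma/2}.\tag{8}$$

*Proof.* Put $\delta=(F_m(s)/n)^{1/2}$. We may assume $\delta>0$. At a minimizer for $F_m(s)$, at most $\delta n$ constraints exceed $s+\delta$. If $\Lambda\delta\le u_0$, apply Lemma 5 at level $s+\delta$ with $u=\Lambda\delta$. Otherwise use $V_m\le s_0+1$, which follows from (1). ∎

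## 4. Proof of Theorem 2(a) and (b)

A *tree* is a finite system with labels in $\mathcal L$ whose variable–constraint incidence multigraph is a tree.

**Lemma 7.** For every $c>0$, $v(c)\ge s_0$.

*Proof.* Suppose that every tree has an assignment with all constraint values at most $s$. For a tree $T$ rooted at a variable, let $J_T$ be the closed interval of root values in such assignments.

Gluing trees at their roots intersects these intervals. By compactness, $J=\bigcap_TJ_T$ is nonempty, and there are intervals $J_T$ arbitrarily close to $J$.

Take any label $(a,b)$ and position $k$. Put a root in position $k$ and attach a copy of $T$ at every other position. For each $t\in J$, this tree gives
$$a_kt+\sum_{l\ne k}\min_{t'\in J_T}a_lt'-b\le s.$$
Let $J_T$ tend to $J$, and maximize over $t$ and $k$. We get $D_J(a,b)\le s$, so $s_0\le s$.

Thus, for $s<s_0$, some tree has $V(T)>s$. This persists, with a fixed margin, under small perturbations of its labels. The expected number of components of $G_{cn}$ that are such perturbed copies is of order $n$. Each contributes a fixed positive amount to $F_{cn}(s)$, so $f(c,s)>0$. ∎

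**Lemma 8.** Suppose $s_1>4\sigma>0$. There are sets of labels $U_1,U_2$, each of $\mu$-measure at least some $p>0$, with this property: for every $t\in[0,1]$, the inequality $t\sum_ka_k-b>3\sigma$ holds throughout at least one of the two sets.

*Proof.* The closed intervals $\{t\in[0,1]:t\sum_ka_k-b\le4\sigma\}$, indexed by $\mathcal L$, have empty intersection. By Helly's theorem on the line, some two of them, possibly the same empty interval, are disjoint. Take small neighborhoods of their labels. ∎

**Proof of (a).** If $s<v(c)$, then whp $F_{cn}(s)>0$, so $V_{cn}>s$.

If $s>v(c)$, Lemma 7 lets us choose $\sigma$ with $s\ge s_0+2\sigma$. Since $F_{cn}(s)/n\to0$ and $\mathbb E\Lambda$ is bounded, (8) gives $V_{cn}\le s+o_{\mathbb P}(1)$. ∎

**Proof of (b).** If $s_0>0$, Lemma 7 and (a) show that $c^*=0$ and that $G_{cn}$ is whp infeasible.

If $s_0\le0$, every tree is feasible: choose $J$ attaining $s_0$ and assign values in $J$ outward from a root. For small $c$, all but $o(n)$ constraints lie in tree components whp. Hence $c^*>0$.

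If $s_1\le0$, a constant vector satisfies every constraint.

Finally, suppose $s_1>4\sigma>0$. Fix $x$ and let $t$ be its average coordinate. Lemma 8 and Jensen's inequality give $\mathbb Eg_1(x)_+\ge3\sigma p$. By Hoeffding's inequality,
$$\mathbb P\Big(\sum_{j\le m}g_j(x)_+<2\sigma pm\Big)\le e^{-\sigma^2p^2m/2}.$$
Take a union bound over a grid of mesh $\sigma p$. If $m/n$ is a large constant, then whp $F_m(0)\ge\sigma pm$. So $c^*<\infty$. ∎

## 5. Proof of Theorem 2(c) and (d)

Assume $s_0<0<s_1$. Fix $\sigma\in(0,1/2]$ with $s_0\le-3\sigma$ and $s_1>4\sigma$. Use Lemma 5 with $c_1=3c^*$. The main point is that $v$ cannot be flat at level zero.

**Proposition 9.** There is $\kappa>0$ such that, whenever $c^*/2\le c<c'\le2c^*$ and $-\sigma<v(c)\le v(c')<\sigma$,
$$v(c')-v(c)\ge\kappa(c'-c).$$

*Proof.* By part (a) and monotonicity, whp $|V_m|\le\sigma$ for all $cn\le m\le c'n$. Put $M=4K$. We show that, for large $n$ and $cn\le m\le c'n-M-2$,
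$$\mathbb EV_{m+M+2}-\mathbb EV_m\ge\kappa'/n,\tag{9}$$
with $\kappa'>0$ independent of $c,c'$. Summing (9) over consecutive blocks and using bounded convergence proves the proposition.

Set $\delta=\sigma^2/(2K)$ and $\theta=\delta/(3c_1)$. Call a constraint $e$ *blocked* for a system $G$ if no $x$ satisfies both
$$\max_{j\in G}g_j(x)\le V(G)+\theta/n\qquad\text{and}\qquad g_e(x)\le V(G)-\delta.$$

**Step 1: a fresh constraint is blocked with probability bounded below.** By duality, there is a probability vector $y$ on $[m+1]$ such that $\sum_jy_jg_j(x)\ge V_{m+1}$ for all $x$.

With probability at least $1/3$, the event $\mathcal E$ holds, $|V_{m+1}|\le\sigma$, and $\Lambda\le\Lambda_0:=2(1+c_1)$. Work on this event. Fix $u\le u_0$ so small that $Cu^\gamma\le\sigma/2$ in Lemma 5.

Let $S$ index the $\lfloor un/\Lambda_0\rfloor$ largest weights. Apply Lemma 5 to a minimizer for $V_{m+1}$, with $s=V_{m+1}$. It gives
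$$V_{m+1}\le\sum_jy_jg_j(x')\le V_{m+1}-\sigma\sum_{j\in S}y_j+\sigma/2.$$
So the weights outside $S$ sum to at least $1/2$. Hence every $j\in S$ has $y_j\ge1/(2c_1n)$.

Each such $j$ is blocked for $G'=G_{m+1}\setminus\{j\}$. Otherwise a witnessing point would give
$$V(G')\le V_{m+1}\le V(G')+\theta/n-y_j\delta<V(G').$$
By exchangeability, there is a constant $q>0$ such that, for a fresh constraint $e$,
$$\mathbb P\big(e\text{ is blocked for }G_m,\ |V_m|\le\sigma\big)\ge q.\tag{10}$$

**Step 2: a bounded configuration raises $V$.** Let $e_1,\dots,e_M$ be the next $M$ constraints of the sequence. In each, call the first position with largest absolute coefficient the *pivot*. Let $\pi_i$ be the pivot variable of $e_i$. Let $e_{ij}$ be $e_i$ with the variable in its pivot position replaced by $\pi_j$.

The pivot variable is independent of the rest of its constraint. For independent i.i.d. families $(R_i)$ and $(\pi_j)$ and a function $B\ge0$, two applications of Jensen's inequality give
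$$\mathbb E\prod_{i,j\le M}B(R_i,\pi_j)\ge\Big(\mathbb E\prod_{i\le M}B(R_i,\pi_1)\Big)^M\ge\big(\mathbb EB(R_1,\pi_1)\big)^{M^2}.$$
Apply this conditionally on $G_m$, then use Jensen's inequality again and (10). With probability at least $q^{M^2}$, all the $e_{ij}$ are blocked for $G_m$ and $|V_m|\le\sigma$.

By a fixed rule, select $2K$ of the $e_i$ whose pivot coefficients are all nonnegative or all negative. Place a new constraint $f_1$ on the first $K$ selected pivots and a new constraint $f_2$ on the other $K$. Draw their labels independently from $\mu(\cdot\mid U_1)$ and $\mu(\cdot\mid U_2)$. On the event just described, we claim that
$$V(G_{m+M}\cup\{f_1,f_2\})>V_m+\theta/n.\tag{11}$$

Otherwise, some $x$ gives all these constraints value at most $V_m+\theta/n\le2\sigma$. Apply Lemma 8 with $t$ equal to the least selected pivot value. It shows that the selected pivot values span an interval of length at least $\sigma$. Take $i,j$ at its two ends, in the order dictated by the common sign. If $a$ is the coefficient vector of $e_i$, then
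$$g_{e_{ij}}(x)\le V_m+\theta/n-\sigma\|a\|_\infty.$$
If $\|a\|_1\ge\sigma$, this is at most $V_m-\delta$ for large $n$. If $\|a\|_1<\sigma$, then (1) gives $g_{e_{ij}}(x)\le-2\sigma\le V_m-\delta$. In both cases $e_{ij}$ is not blocked, a contradiction. This proves (11).

**Step 3: ordinary constraints also raise $V$.** Put $q'=q^{M^2}/2$. By (11), one of the following has probability at least $q'$:

- $V_{m+M}-V_m>\theta/(2n)$;
- adding $f_1,f_2$ to $G_{m+M}$ raises $V$ by more than $\theta/(2n)$.

The first alternative gives (9).

For the second, condition on $G_{m+M}$ as an unordered system. Then $e_1,\dots,e_M$ is a uniform ordered sample of its constraints, without replacement. There are at most $2^M$ choices of the selected subset. Relative to two fresh constraints, the conditional law of $(f_1,f_2)$ therefore has density at most
$$p^{-2}\,2^M(n/m)^{2K}\prod_{l=1}^{2K}\deg(i_l)$$
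at the index tuple $(i_1,\dots,i_{2K})$. Degrees are taken in $G_{m+M}$.

The second moment of this bound, averaged over the system and over uniform indices, is at most
$$C\,\mathbb E\Big(\frac1n\sum_i\deg(i)^2\Big)^{2K}\le C\,\mathbb E\deg(1)^{4K}\le C.$$
By Cauchy–Schwarz, two fresh constraints raise $V$ by more than $\theta/(2n)$ with probability at least $q'^2/C$. This gives (9) in the second alternative as well. ∎

**Proof of (c).** Recall that $v\le0$ below $c^*$ and $v>0$ above it. Apply Proposition 9 with one endpoint tending to $c^*$, and decrease $\kappa$ so that $\kappa c^*\le\sigma$. We obtain
$$|v(c)|\ge\kappa|c-c^*|\qquad(c^*/2\le c\le2c^*).\tag{12}$$
With monotonicity, this gives the stated bound on $v$ for all $c<c^*$, after halving $\kappa$.

Since $\Lambda\le\Lambda_0$ with probability at least $1/2$, passing to the limit in (8) gives
$$v(c)\le Cf(c,0)^{\gamma/2}\qquad(c\le c_1).\tag{13}$$

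Fix $0<\alpha<\gamma/18$. First take $c=c^*-n^{-\alpha}$ and $s=-\kappa n^{-\alpha}$. By (12), $f(c,s)=0$. Theorem 1 is uniform in $c$ and $s$, so whp $F_{cn}(s)\le Cn^{8/9}$. Also $\Lambda\le\log n$ whp. Then (8) gives, for large $n$,
$$V_{cn}\le-\kappa n^{-\alpha}+C(\log n)\,n^{-\gamma/18}<0.$$

Next take $c=c^*+n^{-\alpha}$. By (12) and (13),
$$f(c,0)\ge C^{-1}n^{-2\alpha/\gamma}\gg n^{-1/9}.$$
Theorem 1 gives $F_{cn}(0)>0$ whp. Monotonicity in $m$ completes the proof. ∎

**Proof of (d).** Put $\delta=|v(c)|/2>0$. Whp, $\mathcal E$ holds and some point $x^\circ$ has $g_j(x^\circ)\le-\delta$ for all $j\le cn$.

Let $1\le w<\infty$, and let $x$ attain $\mathrm{OPT}_n(c,w)$. Comparison with $x^\circ$ gives $\sum_jg_j(x)_+\le n/w$. So at most $nw^{-1/2}$ constraints exceed $w^{-1/2}$.

Put $u=\Lambda w^{-1/2}$. If $u\le u_0$, Lemma 5 gives a point $x'$ with all $g_j(x')\le\zeta$ and $\|x'-x\|_1\le\zeta n$, where $\zeta=Cu^\gamma$. The point $(\delta x'+\zeta x^\circ)/(\delta+\zeta)$ is feasible. Therefore
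$$0\le\mathrm{OPT}_n(c,\infty)-\mathrm{OPT}_n(c,w)\le C\Lambda\,w^{-\gamma/2}\,n,\tag{14}$$
where $C$ may depend on $c$. If $u>u_0$, (14) holds because the difference is at most $n$.

It follows that $0\le\varphi(c,w')-\varphi(c,w)\le Cw^{-\gamma/2}$ for all finite $w'\ge w$. So $\varphi(c,\infty)$ is finite and satisfies the same bound. Take $w=n^{1/18}$ in (14) and in Theorem 1, and use $\Lambda\le\log n$. This proves (d) with $\beta=\gamma/40$. ∎

## 6. Proof of Theorem 3

Call $x_i$ and $1-x_i$ *literals*, and write $\bar\ell=1-\ell$.

Condition A holds because, whatever the value of one literal, we can set the other two to zero. On each of the eight standard subcubes of side $1/2$, some constraint has all three literals at least $1/2$. It is violated there by at least $1/160$, so Condition B holds.

### 6.1 Feasibility with probability bounded below for $c<2/3$

Form a weighted directed multigraph on the $2n$ literals. Each constraint contributes the six arcs $\ell_p\to\bar\ell_q$ with $p\ne q$. The arc has weight $\omega_{pq}=5/4$ if $\{p,q\}=\{1,2\}$, and $\omega_{pq}=1/8$ otherwise. These six weights sum to $3$. The weight of a walk is the product of its arc weights.

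**Claim.** If no directed cycle has weight greater than $1$, the system is feasible.

Let $P(\ell)\in[1,\infty)$ be the maximum weight of a walk ending at $\ell$, allowing the empty walk. Give $\ell$ the value
$$\frac{\sqrt{P(\ell)}}{\sqrt{P(\ell)}+\sqrt{P(\bar\ell)}}.$$
Complementary literals get complementary values.

In a given constraint, write $z_p$ for the value of $\ell_p$, and put $o_p=z_p/(1-z_p)$. We have $P(\bar\ell_q)\ge\omega_{pq}P(\ell_p)$ and $P(\bar\ell_p)\ge\omega_{pq}P(\ell_q)$. Thus $o_po_q\le1/\omega_{pq}$, that is,
$$o_1o_2\le4/5,\qquad o_1o_3\le8,\qquad o_2o_3\le8.$$
By symmetry assume $z_1\ge z_2$. Then $z_2<1/2$, so
$$1-z_1-z_2=(1-z_1)(1-z_2)(1-o_1o_2)\ge\frac{1-z_1}{10}.$$
Also $z_3\le8/(8+o_1)\le8(1-z_1)$. Hence $z_1+z_2+z_3/80\le1$, which proves the claim.

A *lasso* of length $k$ is a walk whose $k$ arcs come from distinct constraints, and whose last head variable also occurs in another of their $3k$ positions. Call it *heavy* if its weight is at least $1$.

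Every cycle of weight greater than $1$ contains a heavy lasso. Indeed, start the cycle just after a minimum of its partial products, and traverse it periodically. Every initial segment then has weight at least $1$. Stop just before a constraint is first reused. The head $\bar\ell_q$ of the last arc is the tail of the next arc, so it appears in a constraint already used. This appearance is different from the position holding $\ell_q$.

Now count lassos by weight. Each of the $k-1$ junctions has probability $1/(2n)$, and the final coincidence has conditional probability at most $3k/n$. The expected number of heavy lassos is therefore at most
$$\sum_{k\ge1}(cn)^k\,3^k\,(2n)^{-(k-1)}\,\frac{3k}n=\sum_{k\ge1}6k\,(3c/2)^k<\infty.$$
Conditioning on distinct indices multiplies this bound by at most a constant.

Deleting one constraint from each heavy lasso leaves a feasible system. Thus $\mathbb EF_{cn}(0)=O(1)$ for $c<2/3$, and $c^*\ge2/3$.

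Fix $c<c'<2/3$. For some constant $L$, with probability at least $1/2$, at most $L$ deletions make $G_{c'n}$ feasible. A uniform subset of $\lfloor cn\rfloor$ of its constraints has the law of $G_{cn}$. It avoids the deleted constraints with probability at least $(1-c/c')^L-o(1)$. This proves the lower bound.

### 6.2 Infeasibility with probability bounded below for $c>1/2$

Write $c=c_0+2\varepsilon$ with $c_0>1/2$ and $\varepsilon>0$. Split the constraints into independent batches of sizes $\varepsilon n$, $c_0n$ and $\varepsilon n$. Call a literal *forced* if it equals $1$ in every solution.

In the first batch, count pairs of constraints of the form
$$p+q+r/80\le1,\qquad \bar p+\bar q+r'/80\le1.$$
The mean tends to $\varepsilon^2/8$, and the indicators are pairwise independent. By the second moment inequality, such a pair exists with probability bounded below. Adding its two inequalities gives $r=r'=0$. So $\bar r$ is forced.

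If a forced literal occupies position 1 or 2 of a constraint, the other two literals must vanish, so their complements are forced. Explore these implications in the second batch, starting from $\bar r$. Stop when $n^{2/3}$ distinct forced literals have been found.

Whp the maximum degree is at most $\log n$, so the exploration uses only $o(n)$ constraints and variables. An unused constraint is conditioned only on not having an earlier processed literal in position 1 or 2. With probability $(1-o(1))/n$, it has the current literal in one of those positions, together with two new variables.

The exploration therefore dominates a branching process whose offspring distribution is twice a binomial variable, with mean offspring tending to $2c_0>1$. It finds $n^{2/3}$ forced literals with probability bounded below.

On this event, each constraint in the third batch independently has forced literals in both positions 1 and 2 with probability at least $n^{-2/3}/5$. Whp some constraint does. That constraint requires $2+\ell_3/80\le1$, which is impossible. ∎

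## 7. What remains open

The exponents $1/9$, $\alpha$ and $\beta$ have not been optimized, and no closed formula for $c^*$ is claimed. When $s_0=0$ and $c<c^*$, Theorem 2(a) shows that the largest violation can be made $o(1)$, while Theorem 3 shows that exact feasibility need not hold whp. I do not know whether its probability is always bounded away from zero in that case.
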